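\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gl}{GL}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\gc}{\mathcal{G}}
\newcommand{\hc}{\mathcal{H}}
\newcommand{\tc}{\mathcal{V}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vk}{\mathbf{K}}
\newcommand{\vl}{\mathbf{L}}
\newcommand{\vm}{\mathbf{M}}
\newcommand{\prop}[1]{\langle #1 \rangle}

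\title{Formal Averages, the Nullstellensatz, \\ and the Converse of the Holant Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sets of tensors are \emph{Holant-indistinguishable} if they give the same value to every tensor network. Cai and Young proved two partial converses of Valiant's Holant theorem for such sets. (I) If the sets are finite, then their $\gl_q$-orbit closures meet. (II) If both sets are quantum-nonvanishing, then a holographic transformation carries one to the other.

We prove (II) in about a page, from linear algebra and the weak Nullstellensatz. The transformation is a solution of a polynomial system, and quantum-nonvanishing lets us write down a linear functional certifying that the system is consistent. The proof also covers mixed tensors and positive characteristic. The same functional, constructed for the empty set of tensors, gives a short proof of (I) that quotes no theorem of invariant theory.
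\end{abstract}

\section{Introduction}
Suppose we wish to show that two complex matrices $F$ and $G$ are similar. One method is to cut the space into invariant subspaces and match up the pieces. Another is to regard
\[
    XY = I, \qquad XFY = G
\]
as polynomial equations in the entries of $X$ and $Y$. By the Nullstellensatz, a solution exists as soon as some linear functional sends $1$ to $1$ and annihilates the ideal of the equations. An average over solutions would be such a functional. Can we write this average down before we know that there is anything to average over? We show that we can, for tensors of all arities, under the hypotheses of Cai and Young's converse of the Holant theorem.

\paragraph{The Holant Theorem and Its Converses.}
Valiant's Holant theorem \cite{valiant} says that a simultaneous change of basis, or \emph{holographic transformation}, of a set $\fc$ of tensors preserves the value of each network built from $\fc$. The converse, conjectured by Xia \cite{xia}, fails in general, as Cai, Guo, and Williams showed \cite{cgw}. Young \cite{young} established it for real tensors in the non-bipartite setting. Cai and Young \cite{cy} then proved the two general statements that are the subject of this paper.

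Their first theorem combines Weyl's first fundamental theorem with the fact that invariant polynomials separate disjoint orbit closures \cite{git}. Zhou \cite[Section 4]{zhou} has recently carried out the same approach for the orthogonal group. Their second theorem takes up most of \cite{cy}. It relies on the duality of Derksen and Makam \cite{dm} between simple wheeled PROPs and reductive groups, which extends a theorem of Schrijver \cite{schrijver}. Cai and Young show that a direct sum formed from the two sets is again quantum-nonvanishing, and use the duality to extract a nonzero, possibly singular, intertwiner. They then reach an invertible one by an induction over subdomains, with a Jordan decomposition at each step.

\paragraph{Fiber Functors and Averaging.}
The plan of our proof comes from Tannakian theory. There, two fiber functors are shown to be isomorphic by finding a point of a nonzero commutative algebra; see Deligne and Milne \cite[Theorem 3.2]{deligne_milne} and M\"uger's exposition \cite{mueger}. The closest relative of our functional that we know is the invariant state on the analogous algebra of Bichon, De Rijdt, and Vaes \cite[Theorem 3.9]{bdv}, which is built from the irreducible representations of a compact quantum group. Meir \cite{meir} applies Tannakian reconstruction to finite sets of tensors and relates it to closed orbits.

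Two further ideas are borrowed. Computing a group average as the projection onto a span of diagrams is the basis of the Weingarten calculus \cite{collins_sniady}. Combining an average with the Nullstellensatz is a familiar way to characterize partition functions \cite{szegedy,dglrs}, although there the unknowns are the tensors and the average is over a given group.

\paragraph{Our Results.}
We give new proofs of both main theorems of \cite{cy}. We state them for Bi-Holant, in which a tensor may have both covariant and contravariant inputs. Bipartite Holant is a special case.

\begin{theorem*}[conditional converse, Theorem~\ref{thm:conditional}]
Over an algebraically closed field, quantum-nonvanishing sets $\fc$ and $\gc$ are Bi-Holant-indistinguishable exactly when $T\fc = \gc$ for some $T \in \gl_q$.
\end{theorem*}

The sets may be infinite. The second main theorem of Cai and Young \cite[Theorem 4.2]{cy} is the bipartite case in characteristic $0$.

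The simplification comes from defining the average directly on the monomials of a polynomial ring. Quantum-nonvanishing says that a certain pairing is nondegenerate. This yields a linear map $\Phi$ on tensors, and the matrix entries of $\Phi$ serve as the averages of the monomials. We never need a stabilizer group, a semisimple category, or a decomposition of the domain. In particular, we use neither the theorem of Derksen and Makam nor any Tannakian theorem. The only outside result is that a proper polynomial ideal has a zero.

\begin{theorem*}[approximate converse, Theorem~\ref{thm:approximate}]
Over $\cc$, finite sets $\fc$ and $\gc$ are Bi-Holant-indistinguishable exactly when the closures of their $\gl_q$-orbits have a common point.
\end{theorem*}

This is the first main theorem of Cai and Young \cite[Theorem 3.5]{cy}. Our functional takes the place of both invariant-theoretic results in their proof. Finally, Section~\ref{sec:corollary} connects the two theorems: a finite complex set is quantum-nonvanishing precisely when its orbit is closed.

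\section{Background and Preliminaries}
Fix an algebraically closed field $\kk$ and a domain size $q \geq 1$. A \emph{signature} of \emph{shape} $(\ell,r)$ is a tensor with $\ell$ left (contravariant) and $r$ right (covariant) inputs. We write it as a matrix over $\kk$ with rows indexed by $[q]^\ell$ and columns by $[q]^r$. These matrices form a space $\tc_{\ell,r}$, with $\tc_{0,0} = \kk$. The symbol $\otimes$ is the Kronecker product, and
\[
    \langle A,B \rangle := \tr(AB) \qquad (A \in \tc_{\ell,r},\ B \in \tc_{r,\ell}).
\]
A \emph{wire permutation} is a matrix in $\tc_{n,n}$ that permutes the factors of $(\kk^q)^{\otimes n}$.

A \emph{signature set} is a family $\fc = (F_i)_{i \in \Lambda}$ of signatures, finite or infinite. Whenever we compare $\fc$ with $\gc = (G_i)_{i \in \Lambda}$, the signatures $F_i$ and $G_i$ have the same shape. The definitions below are those of \cite{cy}, with notation that separates a diagram from the signatures placed on it.

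\subsection{Grids and Quantum Gadgets}
\begin{definition}[gadget, grid, $\vk(\fc)$]
A \emph{gadget} $\vk$ is a finite diagram whose vertices carry labels from $\Lambda$. A vertex labeled $i$ has the ordered left and right inputs of $F_i$. Each input lies on exactly one edge, which either joins it to an input of the opposite side or dangles on its own side. The diagram may also contain vertexless loops and \emph{wires}, which are edges with one left and one right dangling end. The dangling ends on each side are ordered, and $\vk$ has shape $(\ell,r)$ if there are $\ell$ on the left and $r$ on the right.

The signature $\vk(\fc) \in \tc_{\ell,r}$ is defined as follows. Weight each assignment of elements of $[q]$ to the edges by the product, over all vertices, of the selected entries of the $F_i$. Then $\vk(\fc)_{\va,\vb}$ is the total weight of the assignments that read $\va$ on the left ends and $\vb$ on the right ends. A \emph{grid} is a gadget $\Omega$ of shape $(0,0)$, and $\Omega(\fc) \in \kk$ is its \emph{Holant value}.
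\end{definition}
For example, the empty grid has value $1$, a wire has signature $I$, and a single vertex labeled $i$, with all its edges dangling, has signature $F_i$.

\begin{definition}[quantum gadget, $\prop{\fc}_{\ell,r}$]
A \emph{quantum gadget} is a finite formal linear combination of gadgets of one shape. Its signature is defined by linearity. The signatures $\vk(\fc)$ of the quantum gadgets of shape $(\ell,r)$ form a subspace $\prop{\fc}_{\ell,r} \subset \tc_{\ell,r}$.
\end{definition}

We use three operations on quantum gadgets, none of which depends on $\fc$. Disjoint union produces the signature $\vk(\fc) \otimes \vl(\fc)$. Reordering the dangling ends produces $P\,\vk(\fc)\,Q$, for wire permutations $P$ and $Q$. Lastly, let $\vk$ have shape $(\ell',r')$ and $\vl$ have shape $(r+r',\ell+\ell')$. Join the left ends of $\vk$ to the last $\ell'$ right ends of $\vl$, and the right ends of $\vk$ to the last $r'$ left ends of $\vl$. The result $\vl_{\vk}$ has shape $(r,\ell)$, and
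\begin{equation}
    \label{eq:plug}
    \langle A \otimes \vk(\fc),\, \vl(\fc) \rangle = \langle A,\, \vl_{\vk}(\fc) \rangle
    \qquad \text{for all } A \in \tc_{\ell,r},
\end{equation}
since both sides equal $\sum A_{\va,\vb}\, \vk(\fc)_{\va',\vb'}\, \vl(\fc)_{\vb\vb',\va\va'}$.

\begin{definition}[quantum-nonvanishing]
The set $\fc$ is \emph{quantum-nonvanishing} if, for all $\ell,r$, the only $B \in \prop{\fc}_{\ell,r}$ that pairs to zero with all of $\prop{\fc}_{r,\ell}$ is $B = 0$.
\end{definition}

\subsection{Transformations and Indistinguishability}
\begin{definition}[Bi-Holant-indistinguishable]
The sets $\fc$ and $\gc$ are \emph{Bi-Holant-indistinguishable} if $\Omega(\fc) = \Omega(\gc)$ for all grids $\Omega$.
\end{definition}
When each signature has only left or only right inputs, the grids are bipartite, and this is the Holant-indistinguishability of the sets written $\fc|\fc'$ and $\gc|\gc'$ in \cite{cy}. By \eqref{eq:plug} with $A = 1 \in \tc_{0,0}$, indistinguishable sets satisfy
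\begin{equation}
    \label{eq:gram}
    \langle \vk(\fc), \vl(\fc) \rangle = \langle \vk(\gc), \vl(\gc) \rangle
\end{equation}
for all quantum gadgets $\vk$ and $\vl$ of opposite shapes.

A matrix $T \in \gl_q$ acts on $A \in \tc_{\ell,r}$ by the \emph{holographic transformation} $T \cdot A := T^{\otimes \ell} A (T^{-1})^{\otimes r}$, and $T\fc := (T \cdot F_i)_{i \in \Lambda}$. On each internal edge of a gadget, $T$ cancels against $T^{-1}$. Hence
\begin{equation}
    \label{eq:holant}
    \vk(T\fc) = T \cdot \vk(\fc).
\end{equation}
For grids this is the Holant theorem: $\fc$ and $T\fc$ are indistinguishable.

\begin{theorem}[{Hilbert's Nullstellensatz; see \cite[\S I.2]{red}}]
\label{thm:null}
Let $J$ be an ideal of $\kk[z_1,\ldots,z_N]$.
\begin{enumerate}
    \item[(a)] If $1 \notin J$, then the polynomials in $J$ have a common zero in $\kk^N$.
    \item[(b)] If $p$ vanishes at all common zeros of $J$, then $p^n \in J$ for some $n \geq 1$.
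\end{enumerate}
\end{theorem}
Section~\ref{sec:conditional} needs only the weak form (a).

\section{The Conditional Converse}
\label{sec:conditional}
The first lemma constructs a tensor $\Phi(A)$ that plays the role of the average of $T \cdot A$ over all $T$ with $T\fc = \gc$. Its defining equation \eqref{eq:phi} is one that every such $T \cdot A$ would satisfy.

\begin{lemma}
\label{lem:phi}
Suppose that $\gc$ is quantum-nonvanishing and that
\begin{equation}
    \label{eq:relations}
    \vk(\gc) = 0 \implies \vk(\fc) = 0 \qquad \text{for all quantum gadgets } \vk.
\end{equation}
Then for each $A \in \tc_{\ell,r}$ there is a unique $\Phi(A) \in \prop{\gc}_{\ell,r}$ such that
\begin{equation}
    \label{eq:phi}
    \langle \Phi(A), \vl(\gc) \rangle = \langle A, \vl(\fc) \rangle
    \qquad \text{for all quantum gadgets $\vl$ of shape } (r,\ell).
\end{equation}
The map $\Phi$ is linear on each $\tc_{\ell,r}$, and $\Phi(1) = 1$. For wire permutations $P,Q$ and quantum gadgets $\vk$,
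\begin{align}
    \Phi(PAQ) &= P\,\Phi(A)\,Q, \label{eq:perm} \\
    \Phi(A \otimes \vk(\fc)) &= \Phi(A) \otimes \vk(\gc). \label{eq:module}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:relations}, the rule $\vl(\gc) \mapsto \langle A, \vl(\fc) \rangle$ is a well-defined linear functional on $\prop{\gc}_{r,\ell}$. Since $\gc$ is quantum-nonvanishing, the pairing between the finite-dimensional spaces $\prop{\gc}_{\ell,r}$ and $\prop{\gc}_{r,\ell}$ is nondegenerate on both sides. So exactly one $\Phi(A) \in \prop{\gc}_{\ell,r}$ represents this functional, and it depends linearly on $A$. Taking $\vl$ to be the empty grid gives $\Phi(1) = 1$.

The right sides of \eqref{eq:perm} and \eqref{eq:module} are signatures of quantum gadgets on $\gc$. By uniqueness, it is enough to check that they satisfy \eqref{eq:phi}. Cyclicity of the trace and \eqref{eq:plug} give, respectively,
\begin{gather*}
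    \langle P\Phi(A)Q, \vl(\gc) \rangle
    = \langle \Phi(A), Q\vl(\gc)P \rangle
    = \langle A, Q\vl(\fc)P \rangle
    = \langle PAQ, \vl(\fc) \rangle, \\
    \langle \Phi(A) \otimes \vk(\gc), \vl(\gc) \rangle
    = \langle \Phi(A), \vl_{\vk}(\gc) \rangle
    = \langle A, \vl_{\vk}(\fc) \rangle
    = \langle A \otimes \vk(\fc), \vl(\fc) \rangle.
\end{gather*}
In each line, the middle equality is \eqref{eq:phi} for $A$.
\end{proof}

\begin{definition}[$R$, $\rho$, $J$]
Let $X = (x_{ij})$ and $Y = (y_{ij})$ be $q \times q$ matrices of variables, and let $R$ be the polynomial ring over $\kk$ in these $2q^2$ variables. For $A \in \tc_{\ell,r}$, put
\[
    \rho(A) := X^{\otimes \ell} A\, Y^{\otimes r}.
\]
This is a matrix over $R$, and $\rho(A \otimes B) = \rho(A) \otimes \rho(B)$. Let $J \subset R$ be the ideal generated by the entries of $\rho(\vk(\fc)) - \vk(\gc)$, over all gadgets $\vk$.
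\end{definition}
The wire contributes the entries of $XY - I$ to $J$, and the single vertices contribute those of $\rho(F_i) - G_i$. Therefore
\begin{equation}
    \label{eq:zeros}
    \text{every common zero of $J$ is a pair $(T,T^{-1})$ with $T\fc = \gc$.}
\end{equation}

\begin{lemma}
\label{lem:average}
Under the hypotheses of Lemma~\ref{lem:phi}, there is a linear functional $h : R \to \kk$ which, applied entrywise, satisfies $h(\rho(A)) = \Phi(A)$ for every signature $A$. Moreover, $h(1) = 1$ and $h(J) = 0$. Consequently $T\fc = \gc$ for some $T \in \gl_q$.
\end{lemma}
\begin{proof}
Let $E_{\vc,\vd} \in \tc_{\ell,r}$ be the matrix with a $1$ in position $(\vc,\vd)$ and zeros elsewhere. Every monomial of $R$ can be written as
\[
    m = \prod_{i=1}^{\ell} x_{a_i c_i} \prod_{j=1}^{r} y_{d_j b_j} = \rho(E_{\vc,\vd})_{\va,\vb},
    \qquad \text{and we set} \qquad
    h(m) := \Phi(E_{\vc,\vd})_{\va,\vb}.
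\]
Any other such expression $(\va',\vb',\vc',\vd')$ for $m$ comes from reordering the factors. This applies one permutation to both $\va$ and $\vc$, and another to both $\vb$ and $\vd$. For the corresponding wire permutations we have $E_{\vc',\vd'} = P E_{\vc,\vd} Q$, and $(PBQ)_{\va',\vb'} = B_{\va,\vb}$ for all $B$. So $h(m)$ is well defined by \eqref{eq:perm}. Extend $h$ linearly to $R$. Then $h(\rho(A)) = \Phi(A)$ holds for every $E_{\vc,\vd}$, hence for every $A$. In particular $h(1) = \Phi(1) = 1$.

For every signature $A$ and gadget $\vk$, equation \eqref{eq:module} gives
\[
    h\Big( \rho(A) \otimes \big( \rho(\vk(\fc)) - \vk(\gc) \big) \Big)
    = \Phi(A \otimes \vk(\fc)) - \Phi(A) \otimes \vk(\gc) = 0.
\]
Each product of a monomial with a generator of $J$ is an entry of one of the matrices to which $h$ is applied here. These products span $J$, so $h(J) = 0$. Thus $1 \notin J$, and Theorem~\ref{thm:null}(a) and \eqref{eq:zeros} provide $T$.
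\end{proof}

\begin{theorem}[conditional converse]
\label{thm:conditional}
Let $\fc$ and $\gc$ be quantum-nonvanishing. They are Bi-Holant-indistinguishable exactly when $T\fc = \gc$ for some $T \in \gl_q$.
\end{theorem}
\begin{proof}
$(\Leftarrow)$: Apply \eqref{eq:holant} to grids.

$(\Rightarrow)$: If $\vk(\gc) = 0$, then $\langle \vk(\fc), \vl(\fc) \rangle = 0$ for all $\vl$ by \eqref{eq:gram}. Since $\fc$ is quantum-nonvanishing, $\vk(\fc) = 0$. So \eqref{eq:relations} holds, and Lemma~\ref{lem:average} gives $T$.
\end{proof}

To see $h$ concretely, take the case $q=1$ of the example with which Cai and Young show that the theorem fails over $\mathbb{R}$.
\begin{example}
Let $\kk = \cc$ and $q = 1$. Let $\fc$ consist of two signatures of shapes $(2,0)$ and $(0,2)$, both equal to $1$, and let both signatures of $\gc$ equal $-1$. Gadgets of shape $(\ell,r)$ exist exactly when $\ell - r$ is even, and they have signature $1$ on $\fc$ and $(-1)^{(\ell-r)/2}$ on $\gc$. So $h(x^\ell y^r)$ is $(-1)^{(\ell-r)/2}$ for even $\ell - r$, and $0$ otherwise. This is the mean of $x^\ell y^r$ over the two zeros $\pm(i,-i)$ of $J$, computed without reference to either of them.
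\end{example}

\section{The Approximate Converse}
\label{sec:approximate}
From now on $\kk = \cc$ and signature sets are finite. If $F_i$ has shape $(\ell_i,r_i)$, then $\fc$ and $\gc$ are points of the finite-dimensional space $W = \bigoplus_i \tc_{\ell_i,r_i}$. Write $\overline{\gl_q \fc}$ for the Euclidean closure of $\{T\fc : T \in \gl_q\}$ in $W$.

We pass between the Euclidean and Zariski topologies by a standard fact: the image of a complex affine variety under a polynomial map has the same closure in both \cite[\S\S I.8, I.10]{red}. An orbit is such an image of $\{(X,Y) : XY = I\}$, so $\overline{\gl_q \fc}$ is the zero set of an ideal. The same fact underlies the Euclidean form of the separation theorem quoted in \cite{cy}.

Consider the empty signature set. Its gadgets have no vertices, so $\prop{\varnothing}_{\ell,r}$ is spanned by the wire permutations if $\ell = r$, and is zero otherwise. These spaces are closed under conjugate transposition, and $\langle B, B^* \rangle > 0$ for $B \neq 0$. Hence $\varnothing$ is quantum-nonvanishing, and Lemmas~\ref{lem:phi} and~\ref{lem:average} apply with both sets empty. Call the resulting objects $\Phi_0$, $J_0$, and $h_0$. We now run the classical separation argument \cite[Chapter 1, \S 2]{git} with $h_0$ in place of the Reynolds operator.

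For a polynomial $p$ on $W$, let $p_{\fc} \in R$ be the result of evaluating $p$ at the tuple $(\rho(F_i))_i$. The map $p \mapsto p_{\fc}$ is a homomorphism of $\cc$-algebras, and $p_{\fc}(T,T^{-1}) = p(T\fc)$.

\begin{theorem}[approximate converse]
\label{thm:approximate}
Finite complex signature sets $\fc$ and $\gc$ are Bi-Holant-indistinguishable exactly when $\overline{\gl_q \fc}$ and $\overline{\gl_q \gc}$ have a common point.
\end{theorem}
\begin{proof}
$(\Leftarrow)$: The Holant value of a grid is continuous on $W$ and, by \eqref{eq:holant}, constant on each orbit. It is therefore constant on each orbit closure.

$(\Rightarrow)$: We first show that
\begin{equation}
    \label{eq:same_average}
    h_0(p_{\fc}) = h_0(p_{\gc}) \qquad \text{for all polynomials $p$ on $W$.}
\end{equation}
We may assume that $p$ is a monomial. Then $p$ is the function $\hc \mapsto \vm(\hc)_{\va,\vb}$, for some $\va,\vb$ and some disjoint union $\vm$ of single vertices. Hence $p_{\fc} = \rho(\vm(\fc))_{\va,\vb}$ and $h_0(p_{\fc}) = \Phi_0(\vm(\fc))_{\va,\vb}$. By \eqref{eq:phi}, the tensor $\Phi_0(\vm(\fc))$ is determined by the pairings of $\vm(\fc)$ with the signatures of vertex-free gadgets. By \eqref{eq:gram}, $\vm(\gc)$ has the same pairings. This proves \eqref{eq:same_average}.

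Suppose the two closures are disjoint. Theorem~\ref{thm:null}(a), applied to the sum of their ideals, gives a polynomial $p$ equal to $0$ on the orbit of $\fc$ and to $1$ on the orbit of $\gc$. Then $p_{\fc}$ and $(1-p)_{\gc}$ vanish at every pair $(T,T^{-1})$. By \eqref{eq:zeros} and Theorem~\ref{thm:null}(b), their $n$th powers lie in $J_0$ for some $n$. Put $s = (1-p^n)^n$. Since $p^n$ divides $s - 1$ and $(1-p)^n$ divides $s$, both $s_{\fc} - 1$ and $s_{\gc}$ lie in $J_0$. So $h_0(s_{\fc}) = 1$ and $h_0(s_{\gc}) = 0$, contradicting \eqref{eq:same_average}.
\end{proof}

\section{A Corollary of the Main Theorems}
\label{sec:corollary}
Lemma~\ref{lem:average} asks only one of the two sets to be quantum-nonvanishing. This lets us identify the geometric meaning of that condition. The $(\Leftarrow)$ direction below also follows from Meir's description of the gadget signatures of a set with closed orbit \cite[Theorem 1.2]{meir}. For orthogonal versions of that description, see Draisma and Regts \cite{draisma_regts} and Zhou \cite[Theorem 4.26]{zhou}.

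\begin{corollary}
\label{cor:closed}
A finite complex signature set $\gc$ is quantum-nonvanishing if and only if its $\gl_q$-orbit is closed.
\end{corollary}
\begin{proof}
$(\Rightarrow)$: Let $\fc \in \overline{\gl_q \gc}$. If $\vk(\gc) = 0$, then $\vk$ has signature $0$ on the whole orbit of $\gc$ by \eqref{eq:holant}, and so $\vk(\fc) = 0$ by continuity. Lemma~\ref{lem:average} now places $\fc$ in the orbit of $\gc$.

$(\Leftarrow)$: Let $B = \vk(\gc)$ pair to zero with every $\vl(\gc)$. Add one new label to form the sets $(\gc,B)$ and $(\gc,0)$. Given a grid that uses the new label, remove one vertex with that label and substitute $\vk$ for the others. This expresses its value on $(\gc,B)$ as $\langle B, \vl(\gc) \rangle = 0$, so the two sets are indistinguishable. By Theorem~\ref{thm:approximate}, their orbit closures share a point. The orbit of $(\gc,0)$ is closed, so this point is $(T\gc,0)$ for some $T$. By \eqref{eq:holant}, the orbit of $(\gc,B)$ lies in the closed set $\{(\hc,\vk(\hc)) : \hc \in W\}$. Hence $0 = \vk(T\gc) = T \cdot B$, and $B = 0$.
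\end{proof}

For finite complex sets, then, Theorem~\ref{thm:conditional} is precisely the case of Theorem~\ref{thm:approximate} in which both orbits are closed.

\end{document}
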